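\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}{Example}
\newcommand\ff{{\mathbb F}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\CC{{\mathbb C}}
\newcommand\QQ{{\mathbb Q}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Optimal Cyclic LRC Codes without Divisibility Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tamo, Barg, Goparaju and Calderbank constructed cyclic codes of length $n$, dimension $k$ and locality $r$ that meet the Singleton-like bound, assuming $(r+1)|n$ and $r|k$. We determine, for every $k$ and $r$ and all sufficiently large $n$, exactly when an optimal cyclic code exists. Let $t=\lceil k/r\rceil$. If $tr-k<\binom t2$, then, apart from one pair $(k,r)$, the repair groups must be cosets of a subgroup. In this range the answer holds for all $n$ and is the same for linear and nonlinear codes. If $tr-k\ge\binom t2$, then optimal cyclic codes exist for every large length. The codes we obtain in this case are linear over a subfield of bounded index, and their alphabet has size polynomial in $n$. We also find the exact largest distance of cyclic codes with locality and large prime length.
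\end{abstract}

\section{Introduction}
In a locally recoverable code (LRC code), every symbol can be restored from a few others \cite{GHSY}. In this paper an $(n,k)$ code is a set of $q^k$ words of length $n$ over an alphabet of size $q$, where $k\ge1$ is an integer. It is \emph{cyclic} if it is closed under the cyclic shift. Linearity is stated whenever it is assumed. A nonempty set $S$ of coordinates is a \emph{repair group} if each symbol in $S$ is a function of the other symbols in $S$. An $(n,k,r)$ LRC code is an $(n,k)$ code in which every coordinate lies in a repair group of size at most $r+1$. This is the $(r,2)$-locality of \cite{PKLK}, and for linear codes it is the usual notion.

Tamo, Barg, Goparaju and Calderbank \cite{TBGC} described distance-optimal cyclic LRC codes under the conditions $n|(q-1)$, $(r+1)|n$ and $r|k$. The last condition is easy to drop \cite{TB}. The first has been relaxed in many papers, among them \cite{CXHF,LXY,FZ}. The second is of a different nature: it allows the repair groups to be the cosets of a subgroup of $\ZZ_n$. Qiu, Zheng and Fu \cite{QZF} found optimal cyclic codes that violate it, which raises the question of when it is needed.

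We answer this question in Theorem \ref{thm:main}. Throughout, let
$$t=\lceil k/r\rceil,\qquad u=tr-k.$$
If $u<\binom t2$, then cosets are forced, with a single exception. If $u\ge\binom t2$, then no divisibility condition is needed, and all large lengths occur. To our knowledge, this gives the first optimal cyclic LRC codes of prime length with $k/r$ arbitrarily large. Theorem \ref{thm:prime} determines the best distance at large prime lengths for all $k$ and $r\ge2$. The new codes are linear over a subfield of the alphabet, and their construction is not explicit. For codes linear over the whole alphabet, our classification is complete only in the range $u<\binom t2$. For each $r$, this range contains all but finitely many $k$.

The closest earlier result is due to Cai and Schwartz \cite[Theorem 7 and Corollary 6]{CS}; see also \cite[Section I-B]{FZ}. They proved that the repair groups of an optimal linear cyclic code are cosets if $u\le(t-3)/2$. Counting overlaps of repair groups, as we do in Section \ref{sec:main}, goes back to \cite{GHSY} and is also the method of \cite{CS}. Limitations of cyclic codes defined by sparse checks were studied in \cite{BSS}.

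The distance of every $(n,k,r)$ LRC code satisfies $d\le n-k-t+2$ \cite{GHSY,TB}, and \emph{optimal} means that equality holds. Locality implies $d\ge2$, so an optimal code has $n\ge k+t$.

\section{The Reed-Solomon-like construction in vector form}\label{sec:rs}
Let $n|(Q-1)$ and let $\alpha\in\ff_Q$ have order $n$. Take a finite set $N$ of nonnegative integers and vectors $v_j\in\ff_Q^a$, $j\in N$. Encode $c\in\ff_Q^N$ by
\begin{equation}\label{eq:code}
f_c(z)=\sum_{j\in N}c_jv_jz^j,\qquad c\mapsto\big(f_c(1),f_c(\alpha),\dots,f_c(\alpha^{n-1})\big).
\end{equation}
The image is an $\ff_Q$-linear code over the alphabet $\ff_Q^a\cong\ff_{Q^a}$. It is cyclic because $f_c(\alpha z)$ has the same form as $f_c(z)$. Suppose that distinct $n$-th roots of unity $\xi_i$ and invertible $a\times a$ matrices $A_i$ satisfy
\begin{equation}\label{eq:rel}
\sum_i\xi_i^{\,j}A_iv_j=0\qquad(j\in N).
\end{equation}
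Then $\sum_iA_if_c(\xi_iz)=0$, so the positions $\xi_i$ form a repair group.

The codes of \cite{TB,TBGC} correspond to $a=1$ and $v_j=1$. We need two codes of this scalar kind. In both, $n\ge k+t$.

\begin{example}\label{ex:A}
Let $m|n$ and $k/t\le m-1\le r$. As in \cite{TB}, let $N$ consist of the first $k$ nonnegative integers that are not congruent to $-1$ modulo $m$. If $\beta$ has order $m$, then $\sum_{i=0}^{m-1}\beta^if_c(\beta^iz)=0$. The largest element of $N$ is $k-1+\lfloor(k-1)/(m-1)\rfloor=k+t-2$. Hence the code is an optimal $(n,k,r)$ LRC code.
\end{example}

\begin{example}\label{ex:B}
Let $6|n$ and $N=\{0,1,2,4,6,7,8\}$. This is an instance of the general construction of \cite{QZF}. If $\beta$ has order $6$, then $\sum_{i=0}^5(\beta^i-\beta^{3i})f_c(\beta^iz)=0$, and this check has four nonzero coefficients. Since $d\ge n-8$, the code is an optimal $(n,7,3)$ LRC code.
\end{example}

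\section{Optimal cyclic LRC codes}\label{sec:main}
The following theorem is our main result.

\begin{theorem}\label{thm:main}
Let $k,r\ge1$, $t=\lceil k/r\rceil$ and $n\ge k+t$. Consider the conditions
\begin{itemize}
\item[(A)] $n$ has a divisor $m$ with $k/t\le m-1\le r$;
\item[(B)] $(k,r)=(7,3)$ and $6|n$;
\item[(C)] $tr-k\ge\binom t2$.
\end{itemize}
Then the following statements hold.
\begin{enumerate}
\item If an optimal cyclic $(n,k,r)$ LRC code exists over some alphabet, then (A), (B) or (C) holds. If (B) and (C) fail, then each of its repair groups of size at most $r+1$ is a coset of a subgroup of $\ZZ_n$.
\item If (A) or (B) holds, then such a code exists, linear over any given $\ff_q$ with $n|(q-1)$.
\item If (C) holds, then there are $a,\kappa,n_0$, depending only on $k$ and $r$, with the following property. For every $n\ge n_0$ there is a prime power $Q\le n^\kappa$ and an optimal cyclic $(n,k,r)$ LRC code over $\ff_{Q^a}$ that is linear over $\ff_Q$.
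\end{enumerate}
In particular, for $n$ large in terms of $k$ and $r$, an optimal cyclic code exists if and only if (A), (B) or (C) holds.
\end{theorem}

The largest dimension satisfying (C) is about $\sqrt2\,r^{3/2}$, while the criterion of \cite{CS} leaves dimensions up to $2r^2-r+1$ undecided; see Table \ref{tab}. Part 1 rests on the next two lemmas, and Part 3 on Section \ref{sec:sub}. The proof is assembled at the end of this section.

\begin{table}[h]
\caption{Dimensions $k>r$ for which all large lengths occur}\label{tab}
\centering
\begin{tabular}{clc}
\toprule
$r$ & $k$ satisfying (C) & largest $k$ not covered by \cite{CS}\\ \midrule
2 & 3 & 7\\
3 & 4, 5 & 16\\
4 & 5--7, 9 & 29\\
7 & 8--13, 15--18, 22 & 92\\
10 & 11--19, 21--27, 31--34 & 191\\ \bottomrule
\end{tabular}
\end{table}

Call a sequence of sets $S_1,\dots,S_j$ a \emph{chain} if each $S_i$ has a point outside the union of its predecessors. The \emph{overlap} of the chain is $\sum_i|S_i|-|\bigcup_iS_i|$.

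\begin{lemma}\label{lem:chain}
If an $(n,k)$ code has a chain of $j$ repair groups that covers at most $k+j-1$ points, and $n\ge k+j-1$, then $d\le n-k-j+1$.
\end{lemma}
\begin{IEEEproof}
Enlarge the union to a set $U$ of size $k+j-1$, and choose $x_i\in S_i$ outside the earlier sets. The symbols at $x_1,\dots,x_j$ are determined, in this order, by the other $k-1$ symbols in $U$. Hence two distinct codewords agree on $U$.
\end{IEEEproof}

Now let $S\subset\ZZ_n$ be a repair group of size $m\le r+1$ in an optimal cyclic code. All its translates are repair groups. Put
$$e=t(m-1)-k.$$
Fewer than $t$ translates cover at most $(t-1)(r+1)<k+t\le n$ points, so every chain of fewer than $t$ translates can be extended to a chain of $t$. By Lemma \ref{lem:chain}, the latter covers at least $k+t=tm-e$ points. Also $k>(t-1)(m-1)$. Thus
\begin{equation}\label{eq:overlap}
0\le e\le\min(u,m-2),\quad\text{and every chain of at most $t$ translates of $S$ has overlap at most $e$.}
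\end{equation}

\begin{lemma}\label{lem:coset}
If $S$ is not a coset and $e<\binom t2$, then (B) holds.
\end{lemma}
\begin{IEEEproof}
Choose $s_1,s_2,\ldots\in S$ so that the sets $S_i=S+s_i$ form a chain. The $i-1$ points $s_i+s_{i'}$, $i'<i$, belong to $S_i$ and to the union of its predecessors. So the first $j$ sets have overlap at least $\binom j2$. By \eqref{eq:overlap}, the process stops at some $j<t$, and then every $S+s$, $s\in S$, lies in $S_1\cup\dots\cup S_j$. If $j=1$, all these translates coincide and $S$ is a coset. Hence $j\ge2$ and $t\ge3$.

We claim that two distinct translates of $S$ share at least $m/2$ points. Suppose first that every $S+s$, $s\in S$, is one of the $S_i$. Then $S$ is a union of $j$ cosets of its stabilizer, represented by $s_1,\dots,s_j$. The count above, applied to these cosets, gives overlap at least $\binom j2m/j=(j-1)m/2$. Since $e<m$, we have $j=2$, and the claim follows.

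Otherwise, some translate $S'$ different from all the $S_i$ is covered by them. Take a minimal subfamily covering $S'$, say $S_1,\dots,S_l$, where $2\le l<t$. Let $P_i$ be the set of points of $S_i$ that lie in no other member of the subfamily. By minimality $S'$ meets every $P_i$, so the subfamily is a chain in any order. In fact $S'\supset P_i$. If not, the other $l-1$ members, followed by $S'$ and then $S_i$, would form a chain of $l+1\le t$ translates covering at most $lm$ points, contrary to \eqref{eq:overlap}. Writing $\sigma$ for the overlap of $S_1,\dots,S_l$, we get
$$m\ge\sum_i|P_i|\ge lm-2\sigma.$$
Since $\sigma<m$, this gives $l=2$ and $\sigma\ge m/2$. The claim is proved.

So let $S+x\ne S$ and $|S\cap(S+x)|\ge m/2$, and put $U=S\cup(S+x)$. The sequence $S,S+x,S+2x$ is not a chain, since its overlap would be at least $m$. Hence $U+x=U$. As $U\ne\ZZ_n$, some coset $O$ of $\langle x\rangle$ is disjoint from $U$. Since $S+x\ne S$, some translate $S+y$ meets $O$ in a nonempty proper subset. Then
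$$S,\quad S+x,\quad S+y,\quad S+y+x$$
is a chain with overlap at least $m$. By \eqref{eq:overlap}, $t=3$.

Now $m/2\le e\le\min(2,m-2)$. Therefore $m=4$, $e=2$, $|U|=6$ and $k=7$, and $t=3$ forces $r=3$. Every translate of $S$ that meets $U$ lies in $U$, for otherwise we get a chain of three translates with overlap at least $3$. So $U$ is a union of cosets of the subgroup generated by $S-S$. This subgroup has more than $4$ elements because $S$ is not a coset. Its order is therefore $6$, and $6|n$.
\end{IEEEproof}

{\em Remark 1:} Suppose that (B) and (C) fail. If $r$ is the smallest locality of the code, Part 1 gives $(r+1)|n$. If the code is linear, a dual word of minimum weight $m$ is supported on a coset and is determined by its support up to a scalar. It is thus an eigenvector of the shift by $n/m$. So the local checks necessarily have the form used in \cite{TBGC}.

{\em Remark 2:} For a prime $n$, all minors of the complex Fourier matrix of order $n$ are nonzero (Chebotar\"ev; see \cite{SL}). Hence, outside finitely many characteristics, every linear cyclic code of length $n$ is MDS and has no locality $r<k$. This is why Part 3 uses a subfield. We do not determine which lengths admit fully linear codes under (C), nor whether such codes reach the threshold $\binom t2$ for every $t$. The next example shows that they do for $t=2$, and that Part 3 needs some lower bound on $n$.

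\begin{example}
Let $r\ge2$ and $k=2r-1$, so that $t=2$ and $u=1$. In a characteristic dividing $r+1$, the polynomial $F=z^{r+1}+z+1$ is separable. Let it split over $\ff_q$, with $n=q-1\ge k+2$. Then $(r+1)\nmid n$. The sum of $\xi^j/F'(\xi)$ over the roots of $F$ is the coefficient of $z^{-j-1}$ in $1/F=z^{-r-1}-z^{-2r-1}+\cdots$. So \eqref{eq:rel} holds with $a=1$ and $N=\{0,\dots,2r-1\}\setminus\{r\}$, and we get an optimal linear code.

On the other hand, for these $k$ and $r$, \eqref{eq:overlap} gives $m=r+1$ and says that distinct translates of $S$ share at most one point. Unless $S$ is a coset, its stabilizer is then trivial and its nonzero differences are distinct. So every optimal cyclic code has $(r+1)|n$ or $n\ge r^2+r+1$.
\end{example}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
If (B) and (C) fail, then $e\le u<\binom t2$, and $S$ is a coset by Lemma \ref{lem:coset}. Its size $m$ divides $n$, and $e\ge0$ gives (A). This proves Part 1. Part 2 follows from Examples \ref{ex:A} and \ref{ex:B}.

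For Part 3 with $t=1$, take a Reed-Solomon code over the least prime $Q\equiv1\pmod n$, which is $n^{O(1)}$ by Linnik's theorem \cite[Ch.~18]{IK}. If $t\ge2$, then (C) implies $r\ge2$. By \eqref{eq:phi} below, $\phi_r(t)\ge tr-\binom t2\ge k$. Now apply Theorem \ref{thm:constr} with $\tau=t$.
\end{IEEEproof}

\section{Subfield-linear codes}\label{sec:sub}
In this section we solve \eqref{eq:rel} with $a>1$. We first work over $\CC$, with $\xi_i$ of a fixed order. We then move the $\xi_i$ to nearby $n$-th roots of unity, and finally pass to a finite field.

\subsection{Notation}
Let $r\ge2$, and let $E=\{0,e_1,\dots,e_r\}\subset\ZZ^r$ consist of the origin $e_0=0$ and the unit vectors. Put
$$\phi_r(\tau)=\min\{|T+E|-\tau:\ T\subset\ZZ^r,\ |T|=\tau\}.$$
Two distinct translates of $E$ share at most one point, so
\begin{equation}\label{eq:phi}
\phi_r(\tau)\ge\tau r-\tbinom\tau2.
\end{equation}

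\begin{theorem}\label{thm:constr}
Let $r\ge2$ and $\phi_r(\tau)\ge k$. There are $a,\kappa,n_0$ such that for every $n\ge n_0$ some code \eqref{eq:code}, with $N=\{1,\dots,ka\}$ and $Q\le n^\kappa$, is a cyclic $(n,k,r)$ LRC code over $\ff_{Q^a}$ with
$$d\ge n-k-\tau+2.$$
\end{theorem}

Until the end of the proof, fix $k,r,\tau$ and put
$$w=k+\tau-1,\qquad s_0=0,\qquad s_i=(k+\tau)^{i-1}\ \ (1\le i\le r),\qquad S=\{s_0,\dots,s_r\},\qquad\Delta=s_r.$$
Note that $s_1=1$ and $\Delta>k$. A complex matrix is \emph{generic} over a field if its entries are algebraically independent over that field.

\begin{lemma}\label{lem:iso}
Every finite $T\subset\ZZ$ with $|T|\ge\tau$ satisfies $|T+S|-|T|\ge k$.
\end{lemma}
\begin{IEEEproof}
Deleting the largest element of $T$ deletes the largest element of $T+S$, so we may assume $|T|=\tau$. Let $\pi:\ZZ^r\to\ZZ$ send $e_i$ to $s_i$. For every equality $x+s_i=x'+s_{i'}$ with distinct $x,x'\in T$, draw an edge from $x$ to $x'$ labelled $e_i-e_{i'}$. The labels around a cycle add up to a vector of $\ker\pi$ whose entries have absolute value at most $\tau<k+\tau$. Such a vector is zero. Hence $T$ lifts to a set $\tilde T\subset\ZZ^r$ of size $\tau$ on which all these equalities persist. Then $|T+S|=|\tilde T+E|\ge\tau+k$.
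\end{IEEEproof}

\subsection{Preliminaries: From locality to periodic recurrences}
The starting point is a recurrence with support $S$ all of whose solutions are periodic. Recurrences with the latter property are studied in \cite{MOST}; we need a sparse one in general position.

\begin{proposition}\label{prop:rec}
There are an integer $a>\Delta$, nonzero numbers $b_{x,i}\in\CC$, columns $\mu_x\in\CC^\Delta$ and rows $\ell_x\in\CC^\Delta$, where $x\in\ZZ_a$ and $0\le i\le r$, with the following properties. Let $M$ be the $a\times a$ matrix with entries $M_{x,x+s_i}=b_{x,i}$ and zeros elsewhere, and put $\rk X=\dim\langle\mu_x:x\in X\rangle$.
\begin{itemize}
\item[(i)] $\sum_ib_{x,i}\mu_{x+s_i}=0$ for all $x$, and the left kernel of $M$ is $\{(\ell_xp)_x:p\in\CC^\Delta\}$.
\item[(ii)] If $X_1,X_2,\ldots\subset\ZZ_a$ and $\sum_l|X_l|=w$, then $\sum_l\rk X_l\ge k$.
\item[(iii)] If $y\in\ZZ_a$ and a $\Delta\times\Delta$ matrix $B$ satisfies $\ell_xB\mu_{x+y}=0$ for all $x$, then $B$ is scalar.
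\end{itemize}
\end{proposition}
\begin{IEEEproof}
Put $b_{x,r}=-1$ and consider the recurrence
\begin{equation}\label{eq:rec}
\mu_{x+\Delta}=\sum_{i<r}b_{x,i}\mu_{x+s_i},\qquad b_{x,0}\ne0.
\end{equation}
Let $g_x$ be the matrix with columns $\mu_x,\dots,\mu_{x+\Delta-1}$, starting with $g_0=I$. Then $g_{x+1}=g_xC_x$, where $C_x$ is the companion matrix of step $x$.

Let $Y\subset GL_\Delta(\CC)$ be the set of all possible products $C_0\cdots C_{\Delta-1}$. It is irreducible. It contains the invertible diagonal matrices. Since $s_1=1$, it also contains the elementary matrices that add to a column a multiple of the cyclically next column. Products of these matrices exhaust $GL_\Delta(\CC)$. The Zariski closures of $Y\subset Y^2\subset\cdots$ are irreducible, so they stabilize, necessarily at $GL_\Delta(\CC)$. Hence there is an $L\ge\Delta$ such that the product map from the coefficients of $L$ or more consecutive steps to $GL_\Delta(\CC)$ is dominant.

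Take $a=hL$, with $h>w$ large enough for Appendix \ref{app:A}, and divide $\ZZ_a$ into $h$ \emph{blocks} of $L$ consecutive steps. Choose $H_1,\dots,H_{h-1}$ jointly generic over $\QQ$, and put $H_h=(H_1\cdots H_{h-1})^{-1}$. Every $H_l$ is generic, so its fiber under the $L$-step product map has dimension $rL-\Delta^2$. For $l=1,\dots,h$, choose the coefficients of block $l$ in this fiber, with transcendence degree $rL-\Delta^2$ over all earlier choices. The coefficients then have total transcendence degree $hrL-\Delta^2$. The blocks other than block $l$ determine $H_l$, so block $l$ has transcendence degree at most $rL-\Delta^2$ over them. It follows that
\begin{equation}\label{eq:indep}
\text{the $b_{x,i}$, $i<r$, with $x$ outside any one block are algebraically independent over $\QQ$.}
\end{equation}
In particular, they are all nonzero. Extend the coefficients with period $a$. Since $g_a=I$, the $\mu_x$ also have period $a$. Let $\ell_x$ be the last row of $g_{x+1}^{-1}$.

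(i) The first claim is \eqref{eq:rec}. Let $\rho_{x,0},\dots,\rho_{x,\Delta-1}$ be the rows of $g_x^{-1}$, and put $\rho_{x,-1}=0$. The identity $g_x^{-1}=C_xg_{x+1}^{-1}$ says that $\rho_{x,\nu}-\rho_{x+1,\nu-1}$ equals $b_{x,i}\ell_x$ if $\nu=s_i$, and is zero if $\nu\notin S$. Put $x=y-\nu$ and sum over $0\le\nu<\Delta$. This gives $\ell_{y-\Delta}=\sum_{i<r}b_{y-s_i,i}\ell_{y-s_i}$, so every $(\ell_xp)_x$ is in the left kernel. These vectors form a space of dimension $\Delta$, because the matrix $(\ell_x\mu_{y+\Delta})_{0\le x,y<\Delta}$ is unitriangular. A vector in the right kernel is determined by $\Delta$ consecutive entries, so $M$ has corank at most $\Delta$. This proves (i).

(ii) Let $|X|\le w$. Some block misses $X$; renumber so that it is $[a-L,a)$. The relations \eqref{eq:rec} with $0\le x<a-L$ form a basis of all linear relations among $\mu_0,\dots,\mu_{a-L+\Delta-1}$. Hence $|X|-\rk X$ is the dimension of the left kernel of their matrix after the columns in $X$ are deleted. By \eqref{eq:indep}, the nonzero entries of this matrix are algebraically independent after scaling the rows. Its rank is therefore the size of a largest matching in its support. By K\"onig's theorem, there is a set of rows $T\subset\ZZ$ with
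$$|X|-\rk X=|T|-|(T+S)\setminus X|.$$
Thus $|T|\ge|X|-\rk X$ and $|T+S|-|T|\le\rk X$.

Suppose that $\sum_l\rk X_l<k$. Take such a set for each $X_l$, and let $T$ be a union of widely separated translates of these sets. Then $|T|\ge w-k+1=\tau$ and $|T+S|-|T|<k$, contrary to Lemma \ref{lem:iso}.

Property (iii) is proved in Appendix \ref{app:A}.
\end{IEEEproof}

\subsection{The case of $a$-th roots of unity}
From now on $N=\{1,\dots,ka\}$. Let $\omega\in\CC$ have order $a$, and index the coordinates of $\CC^a$ by $\ZZ_a$. Put $\xi_i^0=\omega^{-s_i}$. Let $A_i^0$ be the matrix with entries $b_{x,i}$ in positions $(x,x+s_i)$ and zeros elsewhere. The $\xi_i^0$ are distinct and the $A_i^0$ are invertible. For any family $\lambda=(\lambda_j)_{j\in N}$ of rows in $\CC^\Delta$, define $v(\lambda)$ by
$$v_j=(\omega^{jx}\lambda_j\mu_x)_{x\in\ZZ_a}.$$
With $D=\mathrm{diag}(\omega^x)$ we have
\begin{equation}\label{eq:conj}
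\sum_i(\xi_i^0)^jA_i^0=D^jMD^{-j}.
\end{equation}
By Proposition \ref{prop:rec}(i), the triple $(\xi^0,A^0,v(\lambda))$ solves \eqref{eq:rel}.

Let $\mathcal W$ be the set of monic polynomials of degree $w$ with all roots on the unit circle. Multiple roots are allowed, so $\mathcal W$ is compact. Call $v=(v_j)$ \emph{good for} $W\in\mathcal W$ if there is no $c\ne0$ such that $W$ divides all components of $f_c$. This says that a matrix whose entries are polynomials in $v$ and in the coefficients of $W$ has rank $ka$. In particular, it is an open condition.

The next proof evaluates one polynomial along a geometric progression, an idea taken from folded Reed-Solomon codes and the subspace designs of \cite{GK}.

\begin{lemma}\label{lem:good}
For every $W\in\mathcal W$, the set of $\lambda$ such that $v(\lambda)$ is good for $W$ is dense.
\end{lemma}
\begin{IEEEproof}
The set is Zariski open, so it suffices to find one such $\lambda$. Take $\lambda_j=(1,\gamma^j,\dots,\gamma^{(\Delta-1)j})$ with $\gamma$ real and large. Writing $P(z)=\sum_jc_jz^j$, we see that component $x$ of $f_c(z)$ is
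$$\sum_{\nu=0}^{\Delta-1}\mu_{x,\nu}P(\gamma^\nu\omega^xz).$$
Suppose that along a sequence $\gamma\to\infty$ there are polynomials $P\ne0$ for which $W$ divides all components. Let $R_\nu$ be the largest modulus of a coefficient of $P(\gamma^\nu z)$. Since $P(0)=0$, we have $R_{\nu+1}\ge\gamma R_\nu$. Passing to a subsequence, we may assume that $P(\gamma^\nu z)/R_\nu$ tends to a polynomial $P_\nu\ne0$ for each $\nu$.

We first bound the number of roots of the $P_\nu$ from above. If $j=\deg P_\nu$, then $R_{\nu+1}$ is at least a positive constant times $\gamma^jR_\nu$. For $j'<j$, the coefficient of $z^{j'}$ in $P(\gamma^{\nu+1}z)$ has modulus at most $\gamma^{j'}R_\nu$. Hence $\ord_0P_{\nu+1}\ge\deg P_\nu$. The total number of nonzero roots of the $P_\nu$, with multiplicity, is thus
\begin{equation}\label{eq:roots}
\sum_\nu(\deg P_\nu-\ord_0P_\nu)\le ka-1.
\end{equation}

For the lower bound, let $\zeta\ne0$ and $l\ge0$. Let $X(\zeta,l)$ be the set of $x\in\ZZ_a$ such that $\omega^{-x}\zeta$ is a root of $W$ of multiplicity greater than $l$. For every $\theta\in\langle\mu_x:x\in X(\zeta,l)\rangle$, the polynomial $\sum_\nu\theta_\nu P(\gamma^\nu z)$ is divisible by $(z-\zeta)^{l+1}$. Let $\nu$ be the last nonzero position of $\theta\neq 0$. Dividing by $R_\nu$ and taking the limit shows that $(z-\zeta)^{l+1}$ divides $P_\nu$. Exactly $\rk X(\zeta,l)$ positions $\nu$ arise in this way. Hence the $P_\nu$ have at least $\sum_{\zeta,l}\rk X(\zeta,l)$ nonzero roots.

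Choose a representative $\zeta_i$ of each coset of $\langle\omega\rangle$ that contains a root of $W$. For each fixed $y\in\ZZ_a$, the sets $X(\omega^y\zeta_i,l)$ have total size $w$. By Proposition \ref{prop:rec}(ii), they have total rank at least $k$. Summing over $y$ gives at least $ka$ roots, contrary to \eqref{eq:roots}.
\end{IEEEproof}

\subsection{The case of $n$-th roots of unity}
Each residue class modulo $a$ contains $k<\Delta$ elements of $N$. Fix $\lambda^0$ so that the rows $\lambda_j^0$ in each class are linearly independent, and put $v^0=v(\lambda^0)$.

\begin{lemma}\label{lem:jac}
At $(\xi^0,A^0,v^0)$, the Jacobian of the system \eqref{eq:rel} with respect to $(A,v)$ has full row rank.
\end{lemma}
\begin{IEEEproof}
Let the rows $\eta_j\in\CC^a$, $j\in N$, give a linear dependence among the rows of the Jacobian. Differentiating in $v_j$ and using \eqref{eq:conj}, we get $\eta_jD^jM=0$. By Proposition \ref{prop:rec}(i), $\eta_{j,x}=\omega^{-jx}\ell_xp_j$ for some columns $p_j$. Differentiating in entry $(x,x+y)$ of $A_0$ gives
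$$0=\sum_j\eta_{j,x}v^0_{j,x+y}=\ell_xB_y\mu_{x+y},\qquad\text{where } B_y=\sum_j\omega^{jy}p_j\lambda^0_j.$$
By Proposition \ref{prop:rec}(iii), every $B_y$ is scalar. By Fourier inversion, so is the sum of $p_j\lambda_j^0$ over any residue class. This sum has rank at most $k<\Delta$, so it is zero. The choice of $\lambda^0$ now gives $p_j=0$ for all $j$.
\end{IEEEproof}

\begin{proposition}\label{prop:complex}
For all large $n$, the system \eqref{eq:rel} has a complex solution in which $\xi_0,\dots,\xi_r$ are distinct $n$-th roots of unity, the $A_i$ are invertible, and no $f_c$ with $c\ne0$ vanishes at $w$ distinct $n$-th roots of unity.
\end{proposition}
\begin{IEEEproof}
By Lemma \ref{lem:jac} and the implicit function theorem, the solutions near $(\xi^0,A^0,v^0)$ have a holomorphic parametrization
$$\big(\xi,A(\xi,\theta),v(\xi,\theta)\big),\qquad\xi\in\mathcal U,\ \theta\in\mathcal B,$$
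where $\mathcal U$ is a neighborhood of $\xi^0$ and $\mathcal B$ is a ball. Shrink both so that the $\xi_i$ stay distinct and the $A_i$ stay invertible.

By Lemma \ref{lem:good}, for each $W\in\mathcal W$ there is a $\theta_W\in\mathcal B$ such that $v(\xi^0,\theta_W)$ is good for $W$. Then $v(\xi,\theta_W)$ is good for $W'$ whenever $(\xi,W')$ is close to $(\xi^0,W)$. Since $\mathcal W$ is compact, there is a neighborhood $\mathcal U'\subset\mathcal U$ of $\xi^0$ such that for all $\xi\in\mathcal U'$ and all $W\in\mathcal W$, some $v(\xi,\theta)$ is good for $W$. This neighborhood does not depend on $n$.

For large $n$, choose $\xi\in\mathcal U'$ whose entries are $n$-th roots of unity. For each of the finitely many $W\in\mathcal W$ dividing $z^n-1$, some minor that certifies goodness is a nonzero holomorphic function of $\theta\in\mathcal B$. Choose $\theta$ at which none of these minors vanishes.
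\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:constr}]
Appendix \ref{app:B} shows that Proposition \ref{prop:complex} remains true over some $\ff_Q$ with $n|(Q-1)$ and $Q\le n^\kappa$. For such a solution the map \eqref{eq:code} is injective, so the code has $(Q^a)^k$ words. It is cyclic, has locality $r$ by \eqref{eq:rel}, and has distance at least $n-w+1=n-k-\tau+2$.
\end{IEEEproof}

\subsection{Codes of prime length}
The distance in Theorem \ref{thm:constr} is the best possible when $n$ has no small prime factors, even where the Singleton-like bound cannot be met.

The function $\phi_r$ is known. After a translation, a finite subset of $\ZZ^r$ is a set of monomials of one degree in $r+1$ variables, and adding $E$ amounts to multiplying by the variables. Macaulay's theorem \cite{Mac} (see \cite[Ch.~6]{HH}) therefore gives
$$\phi_r(\tau)=\sum_{i=l}^r\binom{m_i}{i-1}\quad\text{if}\quad\tau=\sum_{i=l}^r\binom{m_i}{i},\quad m_r>\dots>m_l\ge l\ge1.$$
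In particular, $\phi_r$ is unbounded.

\begin{theorem}\label{thm:prime}
Let $r\ge2$ and $k\ge1$, and let $\tau$ be the least positive integer with $\phi_r(\tau)\ge k$. Let $n$ be sufficiently large and have no prime factor up to $2^{\tau+r}$. Then the largest distance of a cyclic $(n,k,r)$ LRC code, over all alphabets, is exactly $n-k-\tau+2$.
\end{theorem}
\begin{IEEEproof}
This distance is attained by Theorem \ref{thm:constr}. For $\tau=1$ the upper bound is the Singleton bound, so let $\tau\ge2$. Take $\tilde T\subset\ZZ^r$ with $|\tilde T|=\tau-1$ and $|\tilde T+E|\le k+\tau-2$. Let $S\subset\ZZ_n$ now denote a repair group of size at most $r+1$ containing $0$, and choose a homomorphism $\pi:\ZZ^r\to\ZZ_n$ with $\pi(E)=S$.

Let $T_l$ be the set of points with at least $l$ preimages in $\tilde T$. Every point of $T_l+S$ has at least $l$ preimages in $\tilde T+E$. Hence
$$\sum_{l\ge1}|T_l|=\tau-1,\qquad\sum_{l\ge1}|T_l+S|\le k+\tau-2.$$

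We show that the translates $x+S$, $x\in T_l$, can be ordered into a chain. Take the abelian group with a generator $[x]$ for each $x\in T_l$, a separate generator $[s]$ for each $s\in S$, and a relation $[x]+[s]=[x']+[s']$ whenever $x+s=x'+s'$. The rows of the relation matrix have Euclidean norm at most $2$. By Hadamard's inequality, the torsion subgroup has order at most $2^{\tau+r}$, so this order is prime to $n$. The natural map to $\ZZ_n$ therefore factors through the torsion-free quotient. Give that quotient a translation-invariant total order, list $T_l$ increasingly, and let $s$ be the largest element of $S$. Then $x+s\notin x'+S$ for all earlier $x'$, as required.

Since $n$ is large, we may translate the $T_l$ so that the sets $T_l+S$ are disjoint. We obtain a chain of $\tau-1$ repair groups covering at most $k+\tau-2$ points. Lemma \ref{lem:chain} completes the proof.
\end{IEEEproof}

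\begin{example}
Let $r=2$ and $k\ge2$. Then $\tau=\binom{k-1}2+1$, so the largest distance at a large prime length is $n-\binom k2$. When $3|n$, it is $n-\lceil3k/2\rceil+2$.
\end{example}

\appendices
\section{Proof of Proposition \ref{prop:rec}(iii)}\label{app:A}
Fix $y$. The row $\ell_x$ is determined by $g_{x+1}$, and the column $\mu_{x+y}$ by $g_{x+y}$. Call $x+1$ and $x+y$ the \emph{marks} of $x$. Let $J=\Delta^2$. If $h$ is large in terms of $\Delta$, we can greedily choose $x_1,\dots,x_J$ so that marks of different $x_j$ are at cyclic distance at least $L$. We can then choose a block at distance more than $L$ from all the marks.

Renumber so that this block is $[a-L,a)$, and change the basis so that $g_0=I$ again. This replaces $B$ by a conjugate. By \eqref{eq:indep} and the choice of $L$, the product of the $C_x$ over any $L$ or more consecutive steps in $[0,a-L)$ is generic over the coefficients of the other steps in $[0,a-L)$. Put $Z_j=\mu_{x_j+y}\ell_{x_j}$. The hypothesis gives $\tr(BZ_j)=0$ for all $j$.

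Suppose first that the two marks of each $x_j$ are at cyclic distance at least $L$. Then the $2J$ matrices $g_p$, where $p$ runs over the marks, are jointly generic. They can be specialized so that the $Z_j$ become the $\Delta^2$ matrix units. Hence the $Z_j$ are linearly independent, and $B=0$.

Otherwise, the marks $p_j\le p_j'$ of $x_j$ satisfy $p_j'-p_j<L$, and we may order the $x_j$ so that $p'_{j-1}+L\le p_j$. Write $Z_j=g_{p_j}Z_j'g_{p_j}^{-1}$. The matrix $Z'_j$ has rank one and depends only on the steps in $[p_j,p'_j)$. So $g_{p_j}$ is generic over the field $K_j$ generated by the entries of $Z_1,\dots,Z_{j-1}$ and $Z_j'$.

Let $V_j$ be the space of matrices $B'$ with $\tr(B'Z_1)=\dots=\tr(B'Z_j)=0$. If $V_{j-1}$ contains a nonscalar matrix, then it contains one, say $B'$, with entries in $K_j$. The conjugates of $Z_j'$ are all the rank-one matrices with the same trace, and their span contains every traceless matrix. Hence $g\mapsto\tr(B'gZ_j'g^{-1})$ is a nonzero rational function over $K_j$, and it does not vanish at $g_{p_j}$. So $\dim V_j<\dim V_{j-1}$. If $B\in V_J$ were nonscalar, the dimension would drop $\Delta^2$ times and $V_J$ would be zero, a contradiction.

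\section{Reduction to a finite field}\label{app:B}
All implied constants depend only on $k,r,\tau$. Fix $n$ and the $\xi$ of Proposition \ref{prop:complex}. By B\'ezout's inequality, there is a constant $K$ such that, over any algebraically closed field and for any $\xi$, the solutions $(A,v)$ of \eqref{eq:rel} form at most $K$ irreducible components, each of degree at most $K$.

For a $w$-tuple $\mathbf z$, call a solution \emph{admissible for} $\mathbf z$ if the $A_i$ are invertible and no $f_c$ with $c\ne0$ vanishes at all entries of $\mathbf z$. Let $\Pi(\xi,\mathbf z_1,\dots,\mathbf z_K)$ be the statement that some solution is admissible for all of $\mathbf z_1,\dots,\mathbf z_K$. The theory of algebraically closed fields has quantifier elimination \cite[Section 3.2]{Mar}. So there is a fixed finite list of integer polynomials in $(\xi,\mathbf z_1,\dots,\mathbf z_K)$ whose pattern of vanishing decides $\Pi$, by the same rule in every characteristic.

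Let the $\mathbf z_l$ range over tuples of distinct $n$-th roots of unity. By Proposition \ref{prop:complex}, $\Pi$ always holds over $\CC$. The listed polynomials take $O(n^{Kw})$ values. Each is a cyclotomic integer whose norm has modulus at most $e^{O(n)}$. Call a prime \emph{bad} if it divides the norm of a nonzero value. The product of $p-1$ over the bad primes $p$ is at most $\exp O(n^{Kw+1})$, so it has $O(n^{Kw+1})$ prime factors. For large $n$, some prime $p'$ with $n^{w+1}<p'\le n^{Kw+2}$ is not among these factors. Linnik's theorem gives a prime $p\equiv1\pmod{np'}$ with $p=n^{O(1)}$. It is not bad, and $p>n^{w+1}$.

Reduce modulo a prime ideal above $p$. The $n$-th roots of unity map bijectively to those of $\ff_p$, and the patterns of vanishing are preserved. So $\Pi$ holds over $\overline\ff_p$ for all our tuples. It follows that one component $V$ contains an admissible point for each $\mathbf z$. Indeed, otherwise we could choose a failing $\mathbf z_l$ for every component and contradict $\Pi$. The Frobenius map permutes the components, so $V$ is defined over $\ff_Q$ for some power $Q\le p^K$ of $p$.

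For each $\mathbf z$, the points of $V$ that are not admissible lie on a hypersurface of bounded degree that does not contain $V$. It is given by $\prod_i\det A_i$ times a suitable minor. Let $\delta=\dim V$. By the Lang--Weil estimates \cite{LW}, $V$ has $Q^\delta+O(Q^{\delta-1/2})$ points over $\ff_Q$, and each of these hypersurfaces contains $O(Q^{\delta-1})$ of them. There are at most $n^w$ tuples $\mathbf z$, and $Q>n^{w+1}$. Hence, for large $n$, some $\ff_Q$-point of $V$ is admissible for all of them.

\end{document}
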